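\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ca}{\operatorname{cap}}

\title{\Large A short construction and ergodic theorem for\\ sticky reflected distorted Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
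\maketitle

\begin{abstract}
We give a short proof of the theorem of Fattler, Grothaus and Vo\ss hall on distorted Brownian motion in $[0,\infty)^n$ with sticky reflection. The diffusion exists, solves its stochastic differential equation weakly for quasi every starting point, and is ergodic on each connected component of the set where the density is positive. Apart from closability, which is classical, the model enters through three elementary computations: an integration by parts in one variable, a cutoff of the density, and a Poincar\'e inequality on boxes. The proof also shows that the geometric hypotheses of the original ergodic theorem are unnecessary. As an application we recover the dynamical wetting model in every dimension.
\end{abstract}

\section{Introduction}

Sticky reflected Brownian motion on $[0,\infty)$ spends a positive amount of time at the origin. H.-J.~Engelbert and G.~Peskir \cite{EP14} proved that its stochastic differential equation has a unique weak solution and no strong one. We are concerned with the interacting version in $E:=[0,\infty)^n$,
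\begin{equation}\label{sde}
dX^i_t=\one_{(0,\infty)}(X^i_t)\Big(\sqrt2\,dW^i_t+\partial_i\ln\varrho(X_t)\,dt\Big)+\frac1\beta\,\one_{\{0\}}(X^i_t)\,dt,\qquad i\in I:=\{1,\dots,n\}.
\end{equation}
Here $\beta>0$, $W$ is an $n$-dimensional standard Brownian motion, and $\varrho$ is a continuously differentiable density which may have zeros. The motivating example is the dynamical wetting model proposed by J.-D.~Deuschel and T.~Funaki, see \cite[Sect.~15]{Fu05}. Its drift is unbounded, so the results of C.~Graham \cite{Gra88} for bounded Lipschitz drifts do not cover it.

T.~Fattler, M.~Grothaus and R.~Vo\ss hall \cite{FGV16} constructed a solution of \eqref{sde} from a Dirichlet form and proved an ergodic theorem for it. They identify the equation through energy measures, the Revuz correspondence and the Fukushima decomposition. For ergodicity they compute the intrinsic metric and apply a capacity criterion of Sturm. They then deduce irreducibility on each face of $E$ from that of reflecting Brownian motion, and join neighbouring faces by a trace estimate. They assume that $\{\varrho>0\}$ has finitely many components, that these are convex, and that the $r$-neighbourhood of $\{\varrho=0\}$ has invariant measure $O(r^2)$.

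The closest later work is by Grothaus and Vo\ss hall. In \cite{GV18} they write the form as a weighted product of one-dimensional forms. Using time changes and Girsanov transformations they obtain the equation and the ergodic theorem for every starting point. This requires a bounded, strictly positive $\varrho$ and a further condition on the Girsanov density; zeros are allowed there only if they are assumed to have capacity zero. For bounded domains, \cite{GV17} derives the equation from the martingale problem and proves ergodicity, again assuming that $\{\varrho=0\}$ has capacity zero. Products of such domains are treated in \cite{Vo15}.

We prove the theorem of \cite{FGV16} for all densities admitted there. From \cite{GV18} we take the product notation. From \cite{GV17,Vo15} we take the proof of closability face by face and the route through the martingale problem. The main simplification is in the ergodic theorem, which we reduce to two short estimates.

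First, the test functions $\chi(\varrho/\varepsilon)$ show that $\{\varrho=0\}$ always has capacity zero. Cutting off a function of the density is a classical idea for distorted Brownian motion in $\R^n$; for the non-attainment of zeros in that setting see \cite{Fuk85,MZ85}. Second, the reference measure is a product, so the usual tensorization proof of the Poincar\'e inequality works on any box, including boxes that touch the boundary. This one inequality treats all faces of $E$ at once. It replaces both the irreducibility of the faces and their gluing. None of the tools of \cite{FGV16} listed above is needed.

No result on sticky or reflecting processes is used below. We rely on the basic theory of regular Dirichlet forms, in whose terms the theorem is stated, on It\^o calculus, and on Birkhoff's theorem. The facts we need about the process associated with a Dirichlet form are stated as (F1)--(F4) in Section~\ref{secprocess}.

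Section~\ref{secform} introduces the form and computes its generator. Section~\ref{secprocess} provides the process and Section~\ref{secsde} its equation. Ergodicity is proved in Section~\ref{secergo}, and Section~\ref{secwet} treats the wetting model. The results are the following, where numbers in \cite{FGV16} refer to the arXiv version.
\begin{enumerate}
\item[(i)] For integrable densities satisfying the Hamza condition there is a conservative reversible diffusion, characterized by its martingale problem. See Theorems~\ref{thmprocess} and~\ref{thmmart}, which are \cite[Theorems 3.1 and 3.2]{FGV16}.
\item[(ii)] For continuously differentiable densities of finite energy it solves \eqref{sde} weakly for quasi every starting point. See Theorem~\ref{thmsde}, which is \cite[Corollary 4.18]{FGV16}.
\item[(iii)] For the same densities it is ergodic on every component of $\{\varrho>0\}$, and this determines the occupation time of the boundary. See Theorem~\ref{thmergo} and Corollary~\ref{corocc}. These are \cite[Theorem 5.6 and Corollary 5.7]{FGV16} without their Condition~5.2.
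\item[(iv)] All of this applies to the wetting model under the assumptions of \cite[Sect.~6]{FGV16}. See Theorem~\ref{thmwet}.
\end{enumerate}

\section{The functional analytic setting}\label{secform}

Topological notions refer to the relative topology of $E$, except that $\partial E:=E\setminus(0,\infty)^n$. We write $f\in C^k(E)$ if $f$ is $k$ times continuously differentiable on $(0,\infty)^n$ and its derivatives of order at most $k$ extend continuously to $E$. For $f\in C^1(E)$ the fundamental theorem of calculus then holds, by continuity, along every segment in $E$. Put
\[
\nu:=dt+\beta\delta_0\ \text{ on }[0,\infty),\qquad m:=\nu^{\otimes n},\qquad a_i(x):=\one_{(0,\infty)}(x_i),\qquad \partial_i^+f:=a_i\,\partial_if,
\]
and $\nabla^+f:=(\partial_i^+f)_{i\in I}$. The set $E$ is the disjoint union of the faces
\[
E_+(B):=\{x\in E: x_i>0\text{ if and only if }i\in B\},\qquad B\subset I.
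\]
On $E_+(B)\cong(0,\infty)^B$ the measure $m$ is $\beta^{n-\#B}$ times Lebesgue measure, and $\nabla^+$ is the ordinary gradient. Thus $m$ and the form \eqref{form} below are those of \cite{FGV16}.

\subsection{The Dirichlet form}

\begin{condition}\label{condH}
The function $\varrho\in L^1(E;m)$ is positive $m$-a.e. For each $B\neq\varnothing$, $m$-almost every point of $E_+(B)$ has a neighbourhood in $E_+(B)$ on which $1/\varrho$ is $m$-integrable (Hamza condition).
\end{condition}

This combines \cite[Conditions 2.2 and 2.7]{FGV16}. The measure $\mu:=\varrho\,m$ is finite, has full support, and has the same null sets as $m$. On $L^2(\mu)$ consider
\begin{equation}\label{form}
\E(f,g):=\int_E\nabla^+f\cdot\nabla^+g\,d\mu,\qquad f,g\in\dom:=C_c^2(E),
\end{equation}
and let $\E_1:=\E+(\cdot,\cdot)_{L^2(\mu)}$. We fix $\eta\in C_c^\infty(\R^n)$ with $\eta(x)=1$ for $|x|\le2$, and set $\eta_k(x):=\eta(x/k)$.

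\begin{theorem}\label{thmform}
Under Condition~\ref{condH} the form $(\E,\dom)$ is closable, and its closure $(\E,D(\E))$ is a regular, strongly local Dirichlet form. Every bounded $f\in C^1(E)$ with $|\nabla^+f|\in L^2(\mu)$ belongs to $D(\E)$, with $\E(f,f)=\int|\nabla^+f|^2d\mu$. In particular $\E(1,1)=0$, so the form is recurrent and conservative.
\end{theorem}

\begin{proof}
Let $f_k\in\dom$ with $f_k\to0$ and $\nabla^+f_k\to G$ in $L^2(\mu)$. Let $O$ be an open subset of a face $E_+(B)$, $B\ne\varnothing$, with $\int_O\varrho^{-1}dm<\infty$. By the Cauchy--Schwarz inequality both sequences converge in $L^1(O;m)$. Hence $G$ is the distributional gradient of $0$ on $O$. Countably many such sets cover $E\setminus\{0\}$ up to a null set, and $\nabla^+f_k(0)=0$. So $G=0$ a.e., which is closability.

By the chain rule, $\E(\phi\circ f,\phi\circ f)\le\E(f,f)$ for $f\in\dom$ and smooth $\phi$ with $\phi(0)=0$ and $|\phi'|\le1$. Also $\E(f,g)=0$ for $f,g\in\dom$ if $g$ is constant near the support of $f$. These properties make the closure Markovian and strongly local, see \cite[Theorems 3.1.1, 3.1.2 and Exercise 3.1.1]{FOT11}.

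Let $\kappa\in C_c^\infty((0,1)^n)$ be a probability density. For $f\in C_c(E)$ the functions $x\mapsto\int f(x+\varepsilon y)\kappa(y)\,dy$ lie in $\dom$ and converge uniformly to $f$ as $\varepsilon\downarrow0$. This gives regularity. If $f\in C_c^1(E)$, the gradients converge uniformly as well. Since $\mu$ is finite, the second assertion follows for such $f$. For general $f$ use that $\eta_kf\to f$ and $\nabla^+(\eta_kf)\to\nabla^+f$ in $L^2(\mu)$.
\end{proof}

\subsection{The generator}

Let $(H,D(H))$ be the non-negative self-adjoint operator of the form, and let $T_t:=e^{-tH}$. By Theorem~\ref{thmform} we have $T_t1=1$. The next condition is \cite[Condition 2.14]{FGV16}.

\begin{condition}\label{condS}
The function $\varrho\in C^1(E)$ is positive $m$-a.e., and $\sqrt{\varrho}\,|_{E_+(B)}\in H^{1,2}(E_+(B))$ for each $B\ne\varnothing$.
\end{condition}

In this case $U:=\{\varrho>0\}$ is open and has full measure, so Condition~\ref{condH} holds. We set $\nabla\ln\varrho:=0$ outside $U$. Summing over the faces gives
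\begin{equation}\label{energy}
\int_E|\nabla^+\ln\varrho|^2\,d\mu=4\int_U|\nabla^+\sqrt\varrho|^2\,dm<\infty .
\end{equation}
Define
\[
b_i:=a_i\,\partial_i\ln\varrho+\frac{1-a_i}{\beta},\qquad Lf:=\sum_{i\in I}\big(a_i\,\partial_i^2f+b_i\,\partial_if\big).
\]

\begin{proposition}\label{propgen}
Under Condition~\ref{condS} we have $\dom\subset D(H)$ and $Hf=-Lf$ for $f\in\dom$.
\end{proposition}

\begin{proof}
For $u\in C^1_c([0,\infty))$ we have $\int_0^\infty u'\,dt=-u(0)=-\beta^{-1}\int_{\{0\}}u\,d\nu$. By Fubini's theorem,
\[
\int_E\partial_i^+u\,dm=-\frac1\beta\int_E(1-a_i)\,u\,dm,\qquad u\in C^1_c(E).
\]
Take $u=g\varrho\,\partial_if$ with $f,g\in\dom$ and sum over $i$. The result is $\E(f,g)=-\int g\,Lf\,d\mu$. By \eqref{energy} we have $Lf\in L^2(\mu)$, so this identity extends to all $g\in D(\E)$.
\end{proof}

\section{The associated diffusion}\label{secprocess}

In this section we assume Condition~\ref{condH}. The capacity of an open set $O$ is
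\[
\ca(O):=\inf\{\E_1(u,u):u\in D(\E),\ u\ge1\text{ a.e. on }O\}.
\]
The capacity of any other set is the infimum over its open supersets. ``Quasi every'' (q.e.) means outside a set of capacity zero. We use the following facts, which hold for every regular local Dirichlet form.

\begin{enumerate}
\item[(F1)] There is a $\mu$-symmetric Hunt process $(X_t,\PP_x)$, with Borel transition function $p_t$ and paths continuous up to the lifetime, with the following property. For Borel $u\in L^2(\mu)$, the functions $p_tu$ and $Ru:=\int_0^\infty e^{-s}p_su\,ds$ are defined and finite q.e., and are quasi continuous versions of $T_tu$ and $(1+H)^{-1}u$. Any two $\mu$-symmetric Hunt processes with $L^2$-semigroup $(T_t)$ are equivalent, that is, their transition functions agree outside a common properly exceptional set \cite[Theorems 7.2.2, 4.2.3 and 4.2.8]{FOT11}.
\item[(F2)] Every $g\in D(\E)$ has a quasi continuous version $\tilde g$. Quasi continuous functions that agree a.e.\ agree q.e.\ \cite[Theorem 2.1.3 and Lemma 2.1.4]{FOT11}.
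\item[(F3)] Every set of capacity zero lies in a $\mu$-null Borel set $N$ of capacity zero such that, for all $x\notin N$, the process $\PP_x$-a.s.\ never visits $N$. Conversely, a compact set that is $\PP_\mu$-a.s.\ never visited has capacity zero \cite[Theorems 4.1.1 and 4.2.1]{FOT11}. Here $\PP_\mu:=\int\PP_x\,\mu(dx)$.
\item[(F4)] The capacity of a Borel set is the supremum of the capacities of its compact subsets \cite[Sect.~2.1]{FOT11}.
\end{enumerate}

\begin{theorem}\label{thmprocess}
There is a conservative diffusion $\mathbf M=(X_t,\PP_x)$ on $E$, unique up to equivalence, such that $p_tu$ is a quasi continuous version of $T_tu$ for all Borel $u\in L^2(\mu)$ and $t>0$. The measure $\mu$ is reversible and invariant for $\mathbf M$.
\end{theorem}

\begin{proof}
Take the process from (F1). Since $T_k1=1$, (F2) gives $p_k1=1$ q.e.\ for all $k\in\N$. So the lifetime is a.s.\ infinite for all starting points outside a set $N$ as in (F3). Turn the points of $N$ into traps. This changes $p_tu$ and $Ru$ only on $N$. Invariance of $\mu$ follows from symmetry and $p_t1=1$.
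\end{proof}

We realize $\mathbf M$ on $\Omega:=C([0,\infty),E)$, with shifts $\Theta_t$ and the usual augmented filtration $(\mathcal F_t)$. The next result is Dynkin's formula together with its standard converse.

\begin{theorem}\label{thmmart}
Let $g\in D(H)$, and fix real-valued Borel versions of $\tilde g$ and $Hg$. For q.e.\ $x$,
\[
M^g_t:=\tilde g(X_t)-\tilde g(X_0)+\int_0^tHg(X_s)\,ds
\]
is a $\PP_x$-martingale, the integral being a.s.\ absolutely convergent. Up to equivalence, $\mathbf M$ is the only $\mu$-symmetric diffusion with this property for all $g\in D(H)$.
\end{theorem}

\begin{proof}
Put $u:=\tilde g+Hg$. By (F1) and (F2), outside a set $N$ as in (F3) we have $R(|u|+|\tilde g|)<\infty$ and $Ru=\tilde g$. For $x\notin N$ the Markov property shows that
\[
Y_t:=e^{-t}\tilde g(X_t)+\int_0^te^{-s}u(X_s)\,ds=\EE_x\Big[\int_0^\infty e^{-s}u(X_s)\,ds\,\Big|\,\mathcal F_t\Big]
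\]
is a martingale. By Fubini's theorem $M^g_t=e^tY_t-Y_0-\int_0^te^sY_s\,ds$, which is again a martingale.

Let $(T_t')$ be the $L^2(\mu)$-semigroup of another such diffusion. Taking expectations gives $T'_tg=g-\int_0^tT'_sHg\,ds$ for $g\in D(H)$. So the generator of $(T'_t)$ extends $-H$. Both operators are self-adjoint, hence they are equal, and (F1) applies.
\end{proof}

\section{Analysis of the process by martingales}\label{secsde}

\begin{theorem}\label{thmsde}
Assume Condition~\ref{condS}. For q.e.\ $x\in E$ there is an $n$-dimensional standard Brownian motion $W$, on an extension of $(\Omega,(\mathcal F_t),\PP_x)$, such that almost surely
\begin{equation}\label{skorokhod}
X^i_t=x_i+\sqrt2\int_0^ta_i(X_s)\,dW^i_s+\int_0^tb_i(X_s)\,ds,\qquad t\ge0,\ i\in I.
\end{equation}
That is, $X$ is a weak solution of \eqref{sde} starting at $x$.
\end{theorem}

\begin{proof}
By Proposition~\ref{propgen}, Theorem~\ref{thmmart} applies to the countably many functions $\eta_k(y)y_i$ and $\eta_k(y)y_iy_j$, with $Hg=-Lg$. Fix $x$ outside the union of their exceptional sets. Stopping at $\inf\{t:|X_t|\ge k\}$, which tends to infinity with $k$, we see that
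\[
M^i_t:=X^i_t-x_i-\int_0^tb_i(X_s)\,ds
\]
and
\[
X^i_tX^j_t-x_ix_j-\int_0^t\Big(X^i_s\,b_j(X_s)+X^j_s\,b_i(X_s)+2\delta_{ij}\,a_i(X_s)\Big)ds
\]
are continuous local martingales. Comparison with It\^o's product rule yields
\[
\langle M^i,M^j\rangle_t=2\delta_{ij}\int_0^ta_i(X_s)\,ds .
\]
Adjoin an independent $n$-dimensional Brownian motion $\widetilde W$ and set
\[
W^i_t:=\frac{M^i_t}{\sqrt2}+\int_0^t(1-a_i)(X_s)\,d\widetilde W^i_s .
\]
Then $\langle W^i,W^j\rangle_t=\delta_{ij}t$, so $W$ is a Brownian motion by L\'evy's theorem. The local martingale $\int(1-a_i)(X)\,dM^i$ has zero quadratic variation. Hence $\sqrt2\int a_i(X)\,dW^i=\int a_i(X)\,dM^i=M^i$.
\end{proof}

\begin{remark}
Inserting $a_i=\sum_{B\ni i}\one_{E_+(B)}$ in \eqref{skorokhod} gives the Skorokhod decomposition as displayed in \cite[Corollary 4.18]{FGV16}. By Tanaka's formula, the term $\beta^{-1}\int_0^t\one_{\{0\}}(X^i_s)\,ds$ is the symmetric local time of $X^i$ at $0$.
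\end{remark}

\section{Ergodicity and time spent on the boundary}\label{secergo}

In this section we assume Condition~\ref{condS} and nothing else. The connected components of $U=\{\varrho>0\}$ are open, so each has positive measure.

\begin{lemma}\label{lemcap}
The set $\{\varrho=0\}$ has capacity zero.
\end{lemma}

\begin{proof}
Choose $\chi\in C^1(\R;[0,1])$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le2$. The function $u_\varepsilon:=\chi(\varrho/\varepsilon)\in C^1(E)$ equals $1$ on the open set $\{\varrho<\varepsilon\}$ and vanishes on $\{\varrho\ge2\varepsilon\}$. Moreover
\[
|\nabla^+u_\varepsilon|=|\chi'(\varrho/\varepsilon)|\,\frac{\varrho}{\varepsilon}\,|\nabla^+\ln\varrho|\le4\,|\nabla^+\ln\varrho|\,\one_{\{\varrho\le2\varepsilon\}}.
\]
By \eqref{energy} and Theorem~\ref{thmform}, $u_\varepsilon\in D(\E)$ and
\[
\ca(\{\varrho=0\})\le\E_1(u_\varepsilon,u_\varepsilon)\le\int_{\{\varrho\le2\varepsilon\}}\big(1+16\,|\nabla^+\ln\varrho|^2\big)\,d\mu .
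\]
The right hand side tends to $0$ as $\varepsilon\downarrow0$, by dominated convergence.
\end{proof}

\begin{lemma}\label{lemconst}
If $h\in D(\E)$ and $\E(h,h)=0$, then $h$ is a.e.\ constant on each component of $U$.
\end{lemma}

\begin{proof}
Every point of $U$, on $\partial E$ or not, has a neighbourhood $Q=J_1\times\dots\times J_n\subset U$ with compact intervals $J_i\subset[0,\infty)$. Let $f\in\dom$ and $x,y\in Q$. Changing one coordinate at a time gives
\[
|f(x)-f(y)|\le\sum_{i\in I}\int_{J_i}|\partial_i^+f|(y_1,\dots,y_{i-1},t,x_{i+1},\dots,x_n)\,\nu(dt).
\]
We integrate in $x$ and $y$. Since $m$ is a product measure, we obtain
\begin{equation}\label{box}
\int_Q\int_Q|f(x)-f(y)|\,m(dx)\,m(dy)\le m(Q)\sum_{i\in I}\nu(J_i)\int_Q|\partial_i^+f|\,dm .
\end{equation}
Choose $f_k\in\dom$ converging to $h$ with respect to $\E_1$, so that $\E(f_k,f_k)\to0$. As $\min_Q\varrho>0$, we have $f_k\to h$ and $\nabla^+f_k\to0$ in $L^1(Q;m)$. By \eqref{box}, $h$ is a.e.\ constant on $Q$. Since $m$ has full support, the constants agree for boxes whose interiors meet. So $h$ agrees a.e.\ with a locally constant function on $U$.
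\end{proof}

\begin{theorem}\label{thmergo}
Let $A$ be a connected component of $\{\varrho>0\}$, and let $f$ be a Borel function with $\int_A|f|\,d\mu<\infty$. Then for q.e.\ $x\in A$, $\PP_x$-almost surely, $X$ stays in $A$, the function $s\mapsto f(X_s)$ is locally integrable on $[0,\infty)$, and
\begin{equation}\label{ergo}
\lim_{t\to\infty}\frac1t\int_0^tf(X_s)\,ds=\frac1{\mu(A)}\int_Af\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Stationarity.} By Lemma~\ref{lemcap} and (F3), for q.e.\ starting point the path a.s.\ never leaves $U$. Being continuous, it stays in the component in which it starts. Hence $p_t\one_A=\one_A$ a.e. By symmetry the probability measure $\pi:=\mu(\,\cdot\cap A)/\mu(A)$ is invariant, so the shifts preserve $\PP_\pi$.

\emph{Ergodicity.} Let $G\subset\Omega$ be Borel with $\Theta_t^{-1}G=G$ for all $t$, and put $h(x):=\PP_x(G)$. The Markov property gives $p_th=h$. Thus $h\in D(H)$ and $Hh=0$, and by Lemma~\ref{lemconst} $h$ equals a constant $c$ a.e.\ on $A$. It follows that $\PP_\pi(G\mid\mathcal F_k)=h(X_k)=c$ a.s.\ for all $k\in\N$. Letting $k\to\infty$ gives $\one_G=c$ a.s., so $\PP_\pi$ is ergodic.

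Let $\Gamma$ be the Borel set of paths along which $f$ is locally integrable and \eqref{ergo} holds. Birkhoff's theorem in continuous time \cite[Chap.~10]{Ka02} now says that $\PP_\pi(\Gamma)=1$.

\emph{Quasi every starting point.} Let $K$ be a compact subset of the Borel set $\{x\in A:\PP_x(\Gamma^c)>0\}$, and let $\sigma:=\inf\{t\ge0:X_t\in K\}$. Every shift of a path in $\Gamma$ lies in $\Gamma$. So the strong Markov property gives
\[
\EE_\pi\big[\one_{\{\sigma<\infty\}}\,\PP_{X_\sigma}(\Gamma^c)\big]=\PP_\pi\big(\sigma<\infty,\ \Theta_\sigma\omega\notin\Gamma\big)\le\PP_\pi(\Gamma^c)=0 .
\]
On $\{\sigma<\infty\}$ we have $X_\sigma\in K$, so the integrand is positive there. Hence $\PP_\pi(\sigma<\infty)=0$. By the first step $K$ is not reached from the other components either, and so $\PP_\mu(\sigma<\infty)=0$. Thus $\ca(K)=0$ by (F3), and (F4) completes the proof.
\end{proof}

\begin{corollary}\label{corocc}
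Let $A$ be a component of $\{\varrho>0\}$ and let $S\subset\partial E$ be Borel. For q.e.\ $x\in A$,
\[
\lim_{t\to\infty}\frac1t\int_0^t\one_S(X_s)\,ds=\frac{\mu(S\cap A)}{\mu(A)}\qquad\PP_x\text{-a.s.}
\]
In particular, the occupation time of $S$ grows linearly if $\mu(S\cap A)>0$.

If $\varrho>0$ everywhere, then $A=E$, and the limit is positive for $S=E_+(B)$, $B\subsetneq I$, and for $S=\{x_j=0\}$. In the latter case it tends to $0$ as $\beta\to0$ and to $1$ as $\beta\to\infty$.
\end{corollary}

\begin{proof}
Take $f=\one_S$ in Theorem~\ref{thmergo}. If $\varrho>0$, then $\mu(E_+(B))=\beta^{n-\#B}w_B$ with $w_B>0$ independent of $\beta$. The face $B=I$ dominates as $\beta\to0$, and the face $B=\varnothing$ dominates as $\beta\to\infty$.
\end{proof}

\begin{remark}
Theorem~\ref{thmergo} covers densities excluded by \cite[Condition 5.2]{FGV16}. For $n=2$ and $\varrho(x)=e^{-|x|^2}\cos^2(|x|^2)$, Condition~\ref{condS} holds, while $\{\varrho>0\}$ has infinitely many non-convex components.
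\end{remark}

\begin{remark}
In \cite[Corollary 5.8]{FGV16} it is also stated that $\mu(\{x_j=0\})/\mu(E)$ increases with $\beta$. We do not assert this, because it fails for general $\varrho$. Let $n=3$, $\varphi(t):=e^{-t/\varepsilon}$, $\psi(t):=\varepsilon e^{-\varepsilon t}$ and
\[
\varrho(x):=\varphi(x_1)\psi(x_2)\psi(x_3)+\psi(x_1)\varphi(x_2)\varphi(x_3).
\]
Condition~\ref{condS} holds, and
\[
\frac{\mu(\{x_1=0\})}{\mu(E)}=\frac{\beta(1+\beta\varepsilon)^2+\beta\varepsilon(\beta+\varepsilon)^2}{(\beta+\varepsilon)(1+\beta\varepsilon)^2+(1+\beta\varepsilon)(\beta+\varepsilon)^2}\longrightarrow\frac1{1+\beta}\qquad\text{as }\varepsilon\downarrow0 .
\]
So for small $\varepsilon$ the ratio is larger at $\beta=1$ than at $\beta=2$.
\end{remark}

\section{Application to the dynamical wetting model}\label{secwet}

Let $d,N\in\N$ and $\Lambda:=\{1,\dots,N\}^d$. An interface is an element $\phi$ of $E=[0,\infty)^\Lambda$, extended by zero to $\mathbb Z^d$. For an even potential $V$ put
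\[
\mathcal H(\phi):=\sum_{\{x,y\}}V\big(\phi(x)-\phi(y)\big),\qquad \mathbb V'(x,\phi):=\sum_{y:\,|x-y|=1}V'\big(\phi(x)-\phi(y)\big).
\]
The first sum runs over the nearest neighbour bonds that meet $\Lambda$. Up to an additive constant, $\mathcal H$ is the Hamiltonian of \cite[Sect.~6]{FGV16}, and we make the same assumptions as there.

\begin{condition}\label{condV}
The potential $V\in C^1(\R)$ is even and bounded below, $\int_\R e^{-V}dr<\infty$, and $\mathbb V'(x,\cdot)\in L^2(e^{-\mathcal H}m)$ for all $x\in\Lambda$.
\end{condition}

\begin{theorem}\label{thmwet}
Under Condition~\ref{condV} we have $Z:=\int e^{-\mathcal H}dm<\infty$, and Theorems~\ref{thmform}, \ref{thmprocess} and~\ref{thmmart} apply to $\varrho:=e^{-\mathcal H}/Z$. For q.e.\ starting point the resulting diffusion $(\phi_t)_{t\ge0}$ is a weak solution of
\[
d\phi_t(x)=\one_{(0,\infty)}(\phi_t(x))\Big(\sqrt2\,dW_t(x)-\mathbb V'(x,\phi_t)\,dt\Big)+\frac1\beta\one_{\{0\}}(\phi_t(x))\,dt,\qquad x\in\Lambda .
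\]
For each Borel $F\in L^1(\mu)$ and q.e.\ starting point, $t^{-1}\int_0^tF(\phi_s)\,ds\to\int F\,d\mu$ almost surely. In particular, each site is dry for a positive fraction of time.
\end{theorem}

\begin{proof}
In $\mathcal H$ keep the bonds $\{x-e_1,x\}$, $x\in\Lambda$, and bound all other terms below by $\inf V$. Integrate out the heights in order of decreasing first coordinate of $x$. Each integration contributes at most $\int_\R e^{-V}dr+\beta e^{-\inf V}$, so $Z<\infty$.

The density $\varrho$ is positive everywhere and lies in $C^1(E)$. Its logarithmic derivative with respect to $\phi(x)$ is $-\mathbb V'(x,\cdot)\in L^2(\mu)$. Hence Condition~\ref{condS} holds with $U=E$. Now apply Theorems~\ref{thmsde} and~\ref{thmergo} and Corollary~\ref{corocc}.
\end{proof}

\begin{thebibliography}{FGV16}

\bibitem[EP14]{EP14} H.-J.~Engelbert and G.~Peskir. Stochastic differential equations for sticky Brownian motion. \emph{Stochastics} 86 (2014), 993--1021.

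\bibitem[FGV16]{FGV16} T.~Fattler, M.~Grothaus and R.~Vo\ss hall. Construction and analysis of a sticky reflected distorted Brownian motion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 735--762. arXiv:1409.7171.

\bibitem[FOT11]{FOT11} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. Second edition, de Gruyter, Berlin, 2011.

\bibitem[Fuk85]{Fuk85} M.~Fukushima. Energy forms and diffusion processes. In \emph{Mathematics + Physics, Vol.~1}, World Scientific, Singapore, 1985, 65--97.

\bibitem[Fun05]{Fu05} T.~Funaki. Stochastic interface models. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1869, Springer, Berlin, 2005, 103--274.

\bibitem[Gra88]{Gra88} C.~Graham. The martingale problem with sticky reflection conditions, and a system of particles interacting at the boundary. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 24 (1988), 45--72.

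\bibitem[GV17]{GV17} M.~Grothaus and R.~Vo\ss hall. Stochastic differential equations with sticky reflection and boundary diffusion. \emph{Electron. J. Probab.} 22 (2017), no.~7, 1--37. See also \emph{Construction and analysis of sticky reflected diffusions}, arXiv:1412.3975.

\bibitem[GV18]{GV18} M.~Grothaus and R.~Vo\ss hall. Strong Feller property of sticky reflected distorted Brownian motion. \emph{J. Theoret. Probab.} 31 (2018), 827--852. arXiv:1410.6040.

\bibitem[Kal02]{Ka02} O.~Kallenberg. \emph{Foundations of Modern Probability}. Second edition, Springer, New York, 2002.

\bibitem[MZ85]{MZ85} P.-A.~Meyer and W.~A.~Zheng. Construction de processus de Nelson r\'eversibles. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, Berlin, 1985, 12--26.

\bibitem[Vo15]{Vo15} R.~Vo\ss hall. Interacting particle systems with sticky boundary. arXiv:1508.02519, 2015.

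\end{thebibliography}

\end{document}
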